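\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CL}{\mathcal L_\mu^s}
\newcommand{\CE}{\mathcal E}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\Os}{\Omega^*}
\newcommand{\GM}{\mathfrak M}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[The fractional Hardy Poisson problem by duality]{A short proof of the
solvability of Poisson problems with fractional Hardy operators and measures}
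\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Gkikas and Nguyen proved that the Dirichlet problem for
$(-\Delta)^s+\mu|x|^{-2s}$ with a weighted Radon measure as source has a unique
weak solution, and obtained an a priori estimate, monotonicity and Kato
inequalities. We give a short proof of this theorem under the same hypotheses,
the critical Hardy constant included. The solution is obtained in one step, as a
Radon--Nikodym derivative built from the dual problem. The singularity at the
origin is handled by scaling and an explicit barrier. Improved Hardy
inequalities, compactness estimates and regularization of the measure are not
needed.
\end{abstract}

\maketitle

{\footnotesize\textit{Key words: fractional Hardy operator; measure data; duality
method; Kato's inequality.}}

\tableofcontents

\section{Introduction}

\subsection{Overview of the literature}
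Let $N\ge2$ and $s\in(0,1)$. We are concerned with the fractional Hardy operator
\[
\CL:=\Ds+\frac{\mu}{|x|^{2s}},\qquad
\mu\ge\mu_0:=-2^{2s}\frac{\Gamma^2(\frac{N+2s}4)}{\Gamma^2(\frac{N-2s}4)},
\]
where $\Ds=\lim_{\delta\to0}\Ds_\delta$ and
\[
\Ds_\delta u(x):=C_{N,s}\int_{|x-y|>\delta}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,
\qquad C_{N,s}:=2^{2s}\pi^{-\frac N2}s\frac{\Gamma(\frac{N+2s}2)}{\Gamma(1-s)}.
\]
The number $-\mu_0$ is the best constant in the fractional Hardy inequality; see
Frank, Lieb and Seiringer \cite{FLS}, to whom the ground state representation of
$\CL$ is due. In the whole space, the heat kernel is estimated in \cite{BGJP,JW}
and the Green function is studied in \cite{BBGM}.

In bounded domains, measure data were treated for $\mu=0$ by Chen and V\'eron
\cite{CV}. For $\mu\ne0$, a source at the origin calls for a weighted
formulation. This was found by Chen, Quaas and Zhou \cite{CQZ} for $s=1$, and by
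Chen and Weth \cite{CW} for $s<1$, for sources that are locally H\"older
continuous away from the origin. General measures were then treated by Chen,
Gkikas and Nguyen \cite{CGN}, who applied the result to semilinear equations in
\cite{CGN2}. Our purpose is to simplify the proof in \cite{CGN}, which is the
only one we know of.

\subsection{The problem and the main result}
Throughout, $\Omega\subset\R^N$ is a bounded domain which contains the origin and
satisfies the exterior ball condition (with a fixed radius, as in \cite{RS}). We
put $\Os:=\Omega\setminus\{0\}$ and $d(x):=\dist(x,\partial\Omega)$, and consider
\begin{equation}\label{P}
\left\{\begin{aligned}
\CL u&=\nu+\ell\delta_0&&\text{in }\Omega,\\
u&=0&&\text{in }\R^N\setminus\Omega.
\end{aligned}\right.
\end{equation}
Apart from textbook facts, our proof quotes two results, both also used in
\cite{CGN}. The first computes $\CL$ on powers, and the second concerns $\Ds$
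alone.

\begin{itemize}
\item[(R1)] \cite[Proposition 1.2]{CW} There is an increasing bijection
$\mu\mapsto\tau_+(\mu)$ from $[\mu_0,\infty)$ onto $[\frac{2s-N}2,2s)$ such that
$\CL|x|^{\tau_+}=\CL\Phi=0$ in $\R^N\setminus\{0\}$. Here, with
$\tau_-:=2s-N-\tau_+$, we set $\Phi:=|x|^{\tau_-}$ if $\mu>\mu_0$ and
$\Phi:=-|x|^{\tau_-}\ln|x|$ if $\mu=\mu_0$.
\item[(R2)] \cite[Lemma 2.7]{RS} The weak solution $w\in H^s(\R^N)$ of $\Ds w=1$
in $\Omega$, $w=0$ in $\R^N\setminus\Omega$, which is nonnegative by the maximum
principle, satisfies $w\le Cd^s$ in $\Omega$.
\end{itemize}

We now recall the framework of \cite{CGN}, in shorter notation. Put
$h(x):=|x|^{\tau_+}$ and
\begin{gather*}
A_\delta v(x):=C_{N,s}\int_{|x-y|>\delta}\frac{v(x)-v(y)}{|x-y|^{N+2s}}\,h(y)\,dy,
\qquad Av:=\lim_{\delta\to0}A_\delta v,\\
\CE(v,\phi):=\frac{C_{N,s}}2\int_{\R^N}\int_{\R^N}
\frac{(v(x)-v(y))(\phi(x)-\phi(y))}{|x-y|^{N+2s}}\,h(x)h(y)\,dx\,dy .
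\end{gather*}
Let $H$ be the closure of $C_0^\infty(\Omega)$ under the norm
$\|v\|:=\CE(v,v)^{1/2}$, and let $L^\infty_b$ be the space of functions $g$ with
$|x|^bg\in L^\infty(\Omega)$. We write $\GM$ for the space of signed Radon
measures $\nu$ on $\Os$ with $\|\nu\|_\GM:=\int_{\Os}d^sh\,d|\nu|<\infty$.

\begin{definition}
A function $v$ is \emph{admissible} if $Av$ exists a.e.\ in $\Os$ and, on each
compact subset of $\Os$, the functions $|A_\delta v|$ with $\delta$ small have a
common integrable majorant. For $b<2s-\tau_+$, the space of test functions is
\[
X_b:=\{\psi\in H:\ \psi\text{ is admissible and }A\psi\in L^\infty_b\}.
\]
\end{definition}

In \cite{CGN}, $A$, $H$ and $X_b$ are denoted by $\Ds_{\tau_+}$,
$H_0^s(\Omega;|x|^{\tau_+})$ and $\mathbf X_\mu(\Omega;|x|^{-b})$. We shall see
that each $\psi\in X_b$ has a representative which is continuous in $\Os$ and
bounded by $Cd^s$. It is this representative that is integrated against measures.

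The Dirac mass in \eqref{P} is interpreted through the fundamental solution
$\Phi^\Omega$, that is, the function in
$C(\R^N\setminus\{0\})\cap C^\infty(\Os)$ such that
\begin{equation}\label{fund}
\CL\Phi^\Omega=0\ \text{ in }\Os,\qquad
\Phi^\Omega=0\ \text{ in }\R^N\setminus\Omega,\qquad
\lim_{x\to0}\frac{\Phi^\Omega(x)}{\Phi(x)}=1.
\end{equation}
It is constructed in \cite[Theorem 4.14]{CW} for $C^2$ domains, and in
Lemma \ref{lem:fund} below for our domains.

\begin{definition}
Let $\nu\in\GM$ and $\ell\in\R$. A function $u$ vanishing outside $\Omega$ is a
\emph{weak solution} of \eqref{P} if, for every $b<2s-\tau_+$, we have
$u\in L^1(\Omega;|x|^{-b})$ and
\begin{equation}\label{weak}
\int_\Omega uA\psi\,dx=\int_{\Os}\psi h\,d\nu+\ell\int_\Omega\Phi^\Omega A\psi\,dx,
\qquad\forall\psi\in X_b.
\end{equation}
\end{definition}

The following statement contains the three solvability theorems of \cite{CGN}:
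for $L^1$ sources, for measures on $\Os$, and for measures on $\Omega$.

\begin{theorem}[Chen--Gkikas--Nguyen]\label{main}
Let $\mu\ge\mu_0$, $\nu\in\GM$ and $\ell\in\R$.

$(i)$ Problem \eqref{P} has exactly one weak solution $u$. For each
$b<2s-\tau_+$ there is a constant $C=C(N,\Omega,s,\mu,b)$ such that
\begin{equation}\label{apriori}
\|u\|_{L^1(\Omega;|x|^{-b})}\le C\,(\|\nu\|_\GM+|\ell|).
\end{equation}
The map $(\nu,\ell)\mapsto u$ is linear and nondecreasing. In particular,
$u\ge0$ if $\nu\ge0$ and $\ell\ge0$.

$(ii)$ If $\ell=0$ and $\nu=f\,dx$ with $f\in L^1(\Omega;d^sh)$, then for all
$b<2s-\tau_+$ and $0\le\psi\in X_b$,
\begin{equation}\label{kato}
\int_\Omega u^+A\psi\,dx\le\int_\Omega f\sign^+(u)\,\psi h\,dx,\qquad
\int_\Omega|u|A\psi\,dx\le\int_\Omega f\sign(u)\,\psi h\,dx.
\end{equation}
\end{theorem}

Let $Tg\in H$ be the variational solution of the dual problem $Av=g$. Our proof
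consists in showing that, for $\ell=0$, the solution is given by
\[
\int_Eu\,dx=\int_{\Os}(T\one_E)\,h\,d\nu\qquad
\text{for all Borel sets }E\subset\Omega .
\]
It departs from \cite{CGN} in three places.

\smallskip
$\bullet$ In \cite{CGN} one passes from H\"older continuous sources to $L^1$
sources, then to compactly supported measures, and then to general measures. The
required compactness comes from $W^{t,p}$ estimates, the Poisson kernel of a ball
and weak Lebesgue estimates. The formula above replaces these steps, and all the
interior regularity that it needs comes from one convolution identity.

$\bullet$ The properties of $H$ are obtained in \cite{CGN} from improved Hardy
and Hardy--Sobolev inequalities, and from a logarithmic cut-off whose energy is
split into ten integrals. We use instead the fact that shrinking a function
towards the origin does not increase its energy. The case $\mu=\mu_0$ then needs
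no separate treatment.

$\bullet$ Kato's inequality follows from one pointwise convexity inequality. We
keep the convex function $C^1$ until the last step, which removes the case
analysis and the perturbation argument of \cite{CGN}.

\smallskip
The tools themselves are known. The duality method is due to Stampacchia
\cite{St}; nonlocal versions, which do not cover Theorem \ref{main}, are in
\cite{KPU,Pe,Kl}. The use of bounded energy and weak convergence is standard for
Dirichlet forms \cite{MR}. The convolution identity is the usual parametrix
construction, close to the smoothing of the Riesz kernel in \cite{Si}, and the
convexity inequality is a bilinear form of the one in \cite{CC}. From \cite{CGN}
we keep the passage to the dual problem, the approximation of $\sign^+$, and the
idea of building a barrier at the origin from a slightly higher power of $|x|$.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:2} deals with the
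space $H$ and the operator $A$. The operator $T$ is introduced in Section
\ref{sec:3}, and its pointwise properties are proved in Section \ref{sec:4}.
Theorem \ref{main} is proved in Section \ref{sec:5}.

\medskip
\noindent\textbf{Notation.} The letter $b$ always denotes a number smaller than
$2s-\tau_+$. Since $\frac{2s-N}2\le\tau_+<2s$, some positive values of $b$ are
allowed, and
\begin{equation}\label{exps}
a:=N-2s+2\tau_+\ge0,\qquad b<\tfrac{N+2s}2,\qquad
h,\ h^2,\ |x|^{-b}h\in L^1_\loc(\R^N).
\end{equation}
We write $B_r:=\{|x|<r\}$, $\sign^+:=\one_{(0,\infty)}$ and $\sign(0):=0$.
Constants $C$ may change from line to line.

\section{Function setting}\label{sec:2}

\subsection{The space $H$}
Let $V$ be the space of measurable functions $v$ on $\R^N$ with bounded support
and $\|v\|<\infty$. We record four elementary facts.

\smallskip
(E1) \emph{If $v\in V$ vanishes outside $B_R$, then $\int v^2h\,dx\le C_R\|v\|^2$;
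in particular $hv\in L^1(\R^N)$.} To see this, restrict the double integral to
$|x|<R$, $|y|>2R$. By this and Fatou's lemma, $H$ is a Hilbert space contained in
$V$ and continuously embedded in $L^2(h\,dx)$. Hence, \emph{if a bounded sequence
in $H$ converges in $L^2(h\,dx)$, then the limit lies in $H$ and the convergence
is weak in $H$.}

(E2) \emph{$\|v(\cdot/r)\|^2=r^a\|v\|^2$ for $r>0$}, by a change of variables.

(E3) \emph{If $v$ is Lipschitz and supported in $B_R$, then
$\|v\|\le C_R\operatorname{Lip}(v)$.} On $B_{2R}\times B_{2R}$ use
$2h(x)h(y)\le h(x)^2+h(y)^2$ and \eqref{exps}. On the complement use
$\tau_+<2s$.

(E4) \emph{On functions supported in a fixed compact set
$K\subset\R^N\setminus\{0\}$, the norm $\|\cdot\|$ is equivalent to that of
$H^s(\R^N)$.} Indeed, take an open set $O$ with
$K\subset O\Subset\R^N\setminus\{0\}$. The weights are comparable to $1$ on
$O\times O$, and the rest of the double integral, with or without weights, is
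comparable to $\int v^2dx$. By mollification, \emph{every $v\in V$ with compact
support in $\Os$ belongs to $H$.}

\begin{lemma}\label{lem:H}
$(i)$ $C_0^\infty(\Os)$ is dense in $H$.

$(ii)$ If $v\in H$, $W\in V$ and $\Psi:\R^2\to\R$ is Lipschitz with
$\Psi(0,W)\equiv0$, then $\Psi(v,W)\in H$.

$(iii)$ $\int_\Omega|v|\,|x|^{-b}h\,dx\le C\|v\|$ for all $v\in H$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
$(i)$ Let $\phi\in C_0^\infty(\Omega)$, and let $\eta\in C_0^\infty(B_1)$ equal
$1$ near $0$. For $0<r\le1$ the functions $\phi(r\,\cdot)\eta$ are uniformly
Lipschitz, so $\|\phi\,\eta(\cdot/r)\|^2\le Cr^a\le C$ by (E2) and (E3). Thus the
functions $\phi-\phi\,\eta(\cdot/r)\in C_0^\infty(\Os)$ are bounded in $H$. As
$r\to0$ they tend to $\phi$ in $L^2(h\,dx)$, hence weakly in $H$. This suffices,
because a linear subspace has the same weak and strong closure.

$(ii)$ Take $v_n\in C_0^\infty(\Os)$ with $v_n\to v$ in $H$. Then $\Psi(v_n,W)$
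has compact support in $\Os$ and norm at most
$\operatorname{Lip}(\Psi)(\|v_n\|+\|W\|)$, and it tends to $\Psi(v,W)$ in
$L^2(h\,dx)$. Apply (E4) and (E1).

$(iii)$ Let $\Omega\subset B_R$. For $k\ge0$ put $r_k:=2^{-k}R$ and
$S_k:=\{r_k<|x|<4r_k\}$, and let $m_k$ be the mean of $v$ over $S_k$. On
$S_k\times S_k$ the kernel of $\CE$ is at least $C^{-1}r_k^{a-2N}$, so the
Cauchy--Schwarz inequality gives
\begin{equation}\label{poinc}
\frac1{|S_k|}\int_{S_k}|v-m_k|\,dx\le Cr_k^{-a/2}\|v\|.
\end{equation}
The set $S_k\cap S_{k-1}$ fills a fixed proportion of both annuli, whence
$|m_k-m_{k-1}|\le Cr_k^{-a/2}\|v\|$. Since $m_0=0$ and $a\ge0$, it follows that
$|m_k|\le Ckr_k^{-a/2}\|v\|$. Therefore
\[
\int_{S_k}|v|\,|x|^{-b}h\,dx\le C(k+1)\,r_k^{N+\tau_+-b-\frac a2}\|v\|
=C(k+1)\,r_k^{\frac{N+2s}2-b}\|v\|,
\]
which is summable in $k$ by \eqref{exps}.
\end{proof}

\subsection{The operator $A$}
Directly from the definitions, $A_\delta v=\Ds_\delta(hv)-v\,\Ds_\delta h$.
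Suppose that $v$ is smooth in an open set $O\subset\R^N\setminus\{0\}$ and that
$(1+|x|)^{-N-2s}hv\in L^1(\R^N)$. Then Taylor's formula and (R1) give
\begin{equation}\label{gs}
A_\delta v\to Av=\CL(hv)\qquad\text{locally uniformly in }O.
\end{equation}
In particular, every $v\in V\cap C^\infty(\Os)$ is admissible. If
$v\in C_0^\infty(\Os)$, the convergence is uniform in $\R^N$.

\begin{lemma}
For $v\in V$ and $\phi\in C_0^\infty(\Os)$,
\begin{equation}\label{green1}
\CE(v,\phi)=\int_{\R^N}hv\,\CL(h\phi)\,dx.
\end{equation}
If $v$ is admissible, then also
\begin{equation}\label{green2}
\CE(v,\phi)=\int_\Omega h\phi\,Av\,dx,
\end{equation}
and if in addition $Av\in L^\infty_b$, then \eqref{green2} holds for every
$\phi\in H$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
By symmetry and Fubini's theorem, the part of $\CE(v,\phi)$ coming from
$|x-y|>\delta$ equals both $\int hv\,A_\delta\phi\,dx$ and
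$\int h\phi\,A_\delta v\,dx$. Letting $\delta\to0$ gives \eqref{green1} and
\eqref{green2} by dominated convergence. The last assertion follows from
Lemma \ref{lem:H} $(i)$ and $(iii)$.
\end{proof}

\section{The dual problem: variational solutions}\label{sec:3}

Let $g\in L^\infty_b$. By Lemma \ref{lem:H} $(iii)$ and the Riesz representation
theorem, there is a unique $Tg\in H$ such that
\begin{equation}\label{T}
\CE(Tg,\phi)=\int_\Omega g\phi h\,dx,\qquad\forall\phi\in H.
\end{equation}
The operator $T$ is linear and does not depend on $b$. By \eqref{green2},
\begin{equation}\label{TA}
\psi=T(A\psi),\qquad\forall\psi\in X_b.
\end{equation}

\begin{lemma}[Comparison]\label{lem:comp}
Let $g\in L^\infty_b$, and let $0\le W\in V\cap C^\infty(\Os)$ satisfy
$AW\in L^\infty_b$. If $AW\ge g$ a.e.\ on $\{Tg>W\}$, then $Tg\le W$ a.e. In
particular (take $W=0$), $T$ preserves order.
\end{lemma}

\begin{proof}[\textbf{Proof}]
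Put $z:=Tg-W$. Then $z^+\in H$ by Lemma \ref{lem:H} $(ii)$, and \eqref{T} and
\eqref{green2} yield
\[
\|z^+\|^2\le\CE(z,z^+)=\int_\Omega(g-AW)z^+h\,dx\le0.\qedhere
\]
\end{proof}

\begin{lemma}[Convexity]\label{lem:conv}
Let $\varepsilon>0$ and $j(t):=\int_0^t\min\{1,r^+/\varepsilon\}\,dr$. If
$v\in H$ and $0\le\psi\in H\cap L^\infty$, then $j(v)$ and $j'(v)\psi$ belong to
$H$, and
\[
\CE(j(v),\psi)\le\CE(v,j'(v)\psi).
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
For the first claim, use Lemma \ref{lem:H} $(ii)$ with $\Psi(t,p)=j(t)$ and with
$\Psi(t,p)=j'(t)\min\{p^+,\|\psi\|_{L^\infty}\}$. By convexity,
$j'(t_2)(t_1-t_2)\le j(t_1)-j(t_2)\le j'(t_1)(t_1-t_2)$. Hence, for
$p_1,p_2\ge0$,
\[
\big(j(t_1)-j(t_2)\big)(p_1-p_2)\le(t_1-t_2)\big(j'(t_1)p_1-j'(t_2)p_2\big),
\]
which is the required inequality between the integrands.
\end{proof}

\section{Nonhomogeneous linear equations}\label{sec:4}

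\subsection{A local representation}
Let $I=c_{N,s}|x|^{2s-N}$ be the Riesz kernel, so that $\hat I=|\xi|^{-2s}$.
Given $r>0$, choose a radial $\eta\in C_0^\infty(B_r)$ equal to $1$ near $0$, and
put
\[
P_r:=\eta I\in L^1(\R^N),\qquad Q_r:=\Ds(I-P_r).
\]
The function $I-P_r$ is smooth and bounded together with all its derivatives,
hence so is $Q_r$.

\begin{lemma}\label{lem:rep}
Let $O$ be open, $U\in L^1(\R^N)\cap L^\infty_\loc(O)$, $F\in L^\infty_\loc(O)$,
and $\Ds U=F$ in $\mathcal D'(O)$. Then $U$ has a continuous representative in
$O$, and for every $r>0$,
\begin{equation}\label{rep}
U=P_r*F+Q_r*U\qquad\text{in }O_r:=\{x:\dist(x,\R^N\setminus O)>r\}.
\end{equation}
If $F=g_1+g_2U$ with $g_1,g_2\in C^\infty(O)$, then $U\in C^\infty(O)$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
If $\phi\in C_0^\infty(O_r)$, then $P_r*\phi\in C_0^\infty(O)$ and
$\Ds(P_r*\phi)=\phi-Q_r*\phi$. Testing the equation with $P_r*\phi$ gives
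\eqref{rep} almost everywhere. On the right-hand side, $P_r*F$ is continuous and
$Q_r*U$ is smooth.

The Fourier transform of $P_r$ is a multiple of $\hat\eta*|\xi|^{-2s}$, and
$\hat\eta$ is a Schwartz function, so $|\hat P_r(\xi)|\le C(1+|\xi|)^{-2s}$.
Thus, if $F=g_1+g_2U$ and $U\in H^t_\loc(O)$, then \eqref{rep}, with $r$
arbitrary, shows that $U\in H^{t+2s}_\loc(O)$. Start from $t=0$ and iterate.
\end{proof}

In particular, the function $w$ in (R2) is smooth in $\Omega$ and satisfies
$\Ds w=1$ pointwise there.

\subsection{A priori estimate and regularity}

\begin{proposition}\label{prop:bound}
There is a constant $C=C(N,\Omega,s,\mu,b)$ such that, for all
$g\in L^\infty_b$,
\begin{equation}\label{bound}
|Tg|\le C\,\big\||x|^bg\big\|_{L^\infty(\Omega)}\,d^s\qquad\text{a.e. in }\Omega.
\end{equation}
\end{proposition}

\begin{proof}[\textbf{Proof}]
As $\Omega$ is bounded and $T$ preserves order, we may assume that $b>0$ and
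$g=|x|^{-b}$.

\smallskip
\noindent\textbf{Step 1.} \emph{$Tg$ is bounded.} Put $\sigma:=2s-\tau_+-b>0$.
Since $\tau_+<2s-b<2s$, (R1) provides $\kappa>0$ with $\tau_+(\mu+\kappa)=2s-b$.
Hence $A|x|^\sigma=\CL|x|^{2s-b}=-\kappa|x|^{-b}$. For $\Omega\subset B_{R/2}$,
the function $\theta:=(R^\sigma-|x|^\sigma)^+$ therefore satisfies
\[
A\theta(x)=\kappa|x|^{-b}
-C_{N,s}\int_{|y|>R}\frac{|y|^\sigma-R^\sigma}{|x-y|^{N+2s}}\,h(y)\,dy,
\qquad x\in\Os.
\]
The integral is $O(R^{-b})$ uniformly in $x$. Fix $R$ so large that
$\frac\kappa2g\le A\theta\le\kappa g$ in $\Os$.

To see that $\theta\in V$, note that $\rho:=\theta-2^{-\sigma}\theta(2\,\cdot)$
is constant in $B_{R/2}$, hence Lipschitz, and that
$\theta=\sum_{k\ge0}2^{-k\sigma}\rho(2^k\,\cdot)$. By (E2) and (E3),
$\|\theta\|\le\sum_k2^{-k\sigma}\|\rho\|<\infty$. Lemma \ref{lem:comp} now gives
$0\le Tg\le2\theta/\kappa\le M_0:=2R^\sigma/\kappa$.

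\smallskip
\noindent\textbf{Step 2.} \emph{Decay at the boundary.} Fix
$\chi\in C_0^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and put
$\omega:=(1-\chi)w/h$. By (R2) and (E4), $\omega\in V\cap C^\infty(\Os)$ and
$0\le\omega\le Cd^s$. By \eqref{gs},
\[
A\omega=1-\Ds(\chi w)+\mu|x|^{-2s}(1-\chi)w\qquad\text{in }\Os.
\]
This is bounded, because $\chi w\in C_0^\infty(\Omega)$. Moreover
$\Ds(\chi w)\le0$ outside $\supp\chi$, and the last term is $O(d^s)$. So there is
a compact set $K$, with $\supp\chi\subset K\subset\Omega$, such that
$A\omega\ge\frac12$ in $\Omega\setminus K$.

Take $0\le\zeta\in C_0^\infty(\Omega)$ with $\zeta=M_0$ on $K$. The function
$A\zeta$ is bounded in $\Os$: near the origin because $\zeta$ is constant there,
and elsewhere by \eqref{gs}. Let $W:=\zeta+M\omega$ with $M>0$. By Step 1,
$Tg\le W$ a.e.\ on $K$. In $\Omega\setminus K$, where $g$ is bounded, we have
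$AW\ge\frac M2-\|A\zeta\|_{L^\infty(\Omega)}\ge g$ if $M$ is large.
Lemma \ref{lem:comp} gives $Tg\le W\le Cd^s$.
\end{proof}

\begin{proposition}\label{prop:reg}
Let $g\in L^\infty_b$.

$(i)$ $Tg$ has a continuous representative in $\Os$, which we use from now on.

$(ii)$ If $g_n\to g$ a.e.\ and $|g_n|\le C|x|^{-b}$, then $Tg_n(x)\to Tg(x)$ at
every $x\in\Os$.

$(iii)$ If $g\in C^\infty(\Os)$, then $Tg\in X_b\cap C^\infty(\Os)$ and
$A(Tg)=g$ in $\Os$.
\end{proposition}

\begin{proof}[\textbf{Proof}]
$(i)$ Put $U:=hTg$ and $F:=g-\mu|x|^{-2s}U$. By \eqref{green1} and \eqref{T},
$\Ds U=F$ in $\mathcal D'(\Os)$. By \eqref{bound}, Lemma \ref{lem:rep} applies
with $O=\Os$.

$(ii)$ We may assume that $g=0$. Define $U_n$ and $F_n$ from $g_n$ as in $(i)$.
By \eqref{T}, \eqref{bound} and \eqref{exps},
\[
\|Tg_n\|^2=\int_\Omega g_n(Tg_n)h\,dx\le C\int_\Omega|g_n|h\,dx\to0.
\]
So $U_n\to0$ in $L^1(\R^N)$, by (E1). On compact subsets of $\Os$ the functions
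$F_n$ are uniformly bounded and tend to $0$ in measure. Hence, for each $x\in\Os$
and small $r$, both terms on the right of \eqref{rep} tend to $0$.

$(iii)$ By Lemma \ref{lem:rep}, $Tg$ is smooth in $\Os$, hence admissible.
Comparing \eqref{green2} with \eqref{T} for $\phi\in C_0^\infty(\Os)$ gives
$A(Tg)=g$, and so $Tg\in X_b$.
\end{proof}

Thus \eqref{bound} holds at every point of $\Os$. By \eqref{TA}, each
$\psi\in X_b$ is continuous in $\Os$ and satisfies $|\psi|\le Cd^s$, as announced
in the Introduction.

\section{Poisson problems}\label{sec:5}

\subsection{The fundamental solution}

\begin{lemma}\label{lem:fund}
Problem \eqref{fund} has exactly one solution $\Phi^\Omega$ in
$C(\R^N\setminus\{0\})\cap C^\infty(\Os)$. It is nonnegative and belongs to
$L^1(\Omega;|x|^{-b})$ for all $b<2s-\tau_+$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $\chi\in C_0^\infty(\Omega)$ equal $1$ near $0$. The function
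$g_0:=\CL(\chi\Phi)=-\CL((1-\chi)\Phi)$ is smooth and bounded in $\Os$. Since
$\Phi/h\to+\infty$ at $0$, Propositions \ref{prop:bound} and \ref{prop:reg} and
formula \eqref{gs} show that $\Phi^\Omega:=\chi\Phi-hTg_0$ is a solution. It lies
in $L^1(\Omega;|x|^{-b})$ because $\tau_--b>-N$.

If $z:=\Phi^\Omega/h$ were negative somewhere, it would attain a negative minimum
at some $x_0\in\Os$. The definition of $A$ would give $Az(x_0)<0$, whereas
$Az=\CL\Phi^\Omega=0$. So $\Phi^\Omega\ge0$. For two solutions $\Phi_1,\Phi_2$,
the same argument gives $(1+\varepsilon)\Phi_1-\Phi_2\ge0$ for all
$\varepsilon>0$, whence uniqueness.
\end{proof}

\subsection{Measure sources}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
\textit{Existence and a priori estimate.} Assume first that $\nu\ge0$ and
$\ell=0$. For $g\in L^\infty_b$ put
\[
\Lambda(g):=\int_{\Os}(Tg)\,h\,d\nu .
\]
The functional $\Lambda$ is linear and positive, and
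$\Lambda(|x|^{-b})\le C\|\nu\|_\GM$ by \eqref{bound}. By Proposition
\ref{prop:reg} $(ii)$, \eqref{bound} and dominated convergence,
\begin{equation}\label{cont}
\Lambda(g_n)\to\Lambda(g)\qquad\text{whenever }g_n\to g\text{ a.e. and }
|g_n|\le C|x|^{-b}.
\end{equation}
Hence $E\mapsto\Lambda(\one_E)$ is a finite Borel measure on $\Omega$. It
vanishes on Lebesgue null sets, since $T\one_E=0$ for such sets. Let $u\ge0$ be
its Radon--Nikodym derivative, which does not depend on $b$. The identity
\[
\int_\Omega ug\,dx=\Lambda(g)
\]
holds for simple functions $g$. By monotone convergence and \eqref{cont}, it
extends to all nonnegative $g\in L^\infty_b$, and then to all $g\in L^\infty_b$.
The choice $g=|x|^{-b}$ gives \eqref{apriori}. The choice $g=A\psi$ with
$\psi\in X_b$ gives \eqref{weak}, by \eqref{TA}.

Denote this solution by $u_\nu$. In the general case,
$u_{\nu^+}-u_{\nu^-}+\ell\Phi^\Omega$ is a weak solution satisfying
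\eqref{apriori}, by Lemma \ref{lem:fund}.

\medskip
\noindent\textit{Uniqueness and monotonicity.} Let $u$ be the difference of two
weak solutions and let $g\in C_0^\infty(\Os)$. By Proposition \ref{prop:reg}
$(iii)$ we may take $\psi=Tg$ in \eqref{weak}, which gives $\int_\Omega ug\,dx=0$.
So $u=0$ a.e. Consequently the solution depends linearly on $(\nu,\ell)$. By
construction it is nonnegative when $\nu\ge0$ and $\ell\ge0$, and monotonicity
follows.

\medskip
\noindent\textit{Kato type inequalities.} Put $f_n:=f\one_{\{|f|\le n\}}$,
$v_n:=Tf_n$ and $v:=u/h$. By \eqref{green2} and \eqref{T}, $hv_n$ is the weak
solution with source $f_n$. So \eqref{apriori} shows that $hv_n\to hv$ in
$L^1(\Omega;|x|^{-b})$, and a.e.\ along a subsequence. Let $0\le\psi\in X_b$, and
let $j$ be as in Lemma \ref{lem:conv}. Then
\[
\int_\Omega h\,j(v_n)A\psi\,dx=\CE(j(v_n),\psi)\le\CE(v_n,j'(v_n)\psi)
=\int_\Omega f_n\,j'(v_n)\,\psi h\,dx.
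\]
Here $j'$ is continuous, $0\le j'\le1$, $|A\psi|\le C|x|^{-b}$ and
$\psi\le Cd^s$. We may therefore let $n\to\infty$ and obtain
\[
\int_\Omega h\,j(v)A\psi\,dx\le\int_\Omega f\,j'(v)\,\psi h\,dx.
\]
As $\varepsilon\downarrow0$, we have $h\,j(v)\uparrow u^+$ and
$j'(v)\uparrow\sign^+(u)$, and dominated convergence gives the first inequality
in \eqref{kato}. Adding to it the same inequality for $(-u,-f)$ gives the second.
\end{proof}

\begin{remark}
The exterior ball condition entered only through Step 2 of Proposition
\ref{prop:bound}. If that step is omitted, the proof gives Theorem \ref{main}
with $\ell=0$ in any bounded domain containing the origin, with the weight $d^sh$
replaced by $h$. This variant is also noted in \cite{CGN}.
\end{remark}

\begin{remark}
The two preparatory theorems of \cite{CGN}, on function spaces and on variational
solutions, were not used above, but they follow from the same arguments.

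(a) Let $1\le q\le\frac{2N}{N-2s}$ and $q<\frac{2N-2\beta}{N-2s}$. By the Sobolev
embedding $H^s(S_0)\subset L^q(S_0)$ \cite[Theorem 6.7]{DPV} and scaling,
\eqref{poinc} holds with the $L^q$ mean on the left. The proof of Lemma
\ref{lem:H} $(iii)$ then gives, for $v\in H$,
\[
\int_\Omega|hv|^q|x|^{-\beta}dx
\le C\sum_{k\ge0}(k+1)^q\,r_k^{N-\beta-q\frac{N-2s}2}\|v\|^q\le C\|v\|^q .
\]
Next, let $\mathbf H^s_{\mu,0}(\Omega)$ be the completion of $C_0^\infty(\Omega)$
under the norm $(\int u\,\CL u\,dx)^{1/2}$. By Hardy's inequality this norm is at
most a multiple of the one for $\mu=0$. So Lemma \ref{lem:H} $(i)$ with $\mu=0$
shows that $C_0^\infty(\Os)$ is dense in $\mathbf H^s_{\mu,0}(\Omega)$. By
\eqref{green1}, $v\mapsto hv$ then extends to an isometry of $H$ onto
$\mathbf H^s_{\mu,0}(\Omega)$. This proves \cite[Theorem 1.1]{CGN}.

(b) Let $f\in L^p(\Omega;|x|^\alpha)$ with
$p>\max\{\frac{2N}{N+2s},\frac{2N+2\alpha}{N+2s}\}$. By H\"older's inequality and
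(a), with $q=p'$ and $\beta=\frac\alpha{p-1}$, formula \eqref{T} defines a unique
$v=Tf\in H$, and $\|v\|\le C\|f\|_{L^p(\Omega;|x|^\alpha)}$. Given
$0\le\xi\in H$, apply Lemma \ref{lem:conv} with $\psi=\min\{\xi,n\}$. Letting
$\varepsilon\to0$ and then $n\to\infty$, and using the weak convergence in (E1),
we get $\CE(v^+,\xi)\le\int_\Omega f\sign^+(v)\,\xi h\,dx$. This proves
\cite[Theorem 1.3]{CGN}.
\end{remark}

\end{document}
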